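\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\title{Triangle Detection in Quadratic Time Requires Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the triangle detection problem, an algorithm has random access to the adjacency matrix of an $n$-vertex graph and must decide whether the graph contains a triangle. We show unconditionally that no deterministic or zero-error algorithm does so in time $O(n^2)$, that is, in time linear in the input length, and in space $o(n)$. The bound holds for general branching programs, with no restriction on the order of the queries or on how often an entry is read. More precisely, we prove that:
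\begin{enumerate}
\item For every fixed non-bipartite graph $H$, detecting a copy of $H$ in space $S$, where $\log n\le S=o(n)$, takes time $\Omega(n^2\log\log\log(n/S))$.
\item For every $k$, there are monotone $2$-CNFs on $N$ variables, with boundedly many occurrences of each variable, whose evaluation in time $kN$ takes space $\Omega_k(N)$.
\end{enumerate}
Earlier lower bounds of this kind for triangles required a limit on the number of times each entry is read. Our proof hides a labeling of an expander in the input, and combines a counting argument with an entropy argument to splice two accepted computations. It builds on the decision forest method of [Ajtai, ToC 2005] and [Beame, Saks, Sun, Vee, J.ACM 2003].
\end{abstract}

\tableofcontents

\section{Introduction}
Triangle detection is one of the basic problems of fine-grained complexity, and its conjectured hardness underlies many conditional lower bounds. Unconditionally, little is known about its time complexity beyond the fact that an algorithm must read most of its input. This paper asks whether more can be proved when the working memory is small, and answers the question in the affirmative.

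\subsection{Time--Space Tradeoffs}
\begin{definition}
A \emph{branching program} is a directed acyclic graph with a start node. Each sink is labeled by an output in $\{0,1\}$. Each other node queries a Boolean input variable and has one outgoing edge for each answer. The \emph{time} of the program is the maximum number of queries it makes on an input, and its \emph{space} is the logarithm of its number of nodes.
\end{definition}

A random access machine that reads one input bit at a time and has $S$ bits of working memory yields a branching program with the same time and with space $O(S)$, provided $S$ is at least logarithmic in the input length. Since computation between queries is free, triangles can be detected in time $n^2$ and space $O(n^2)$. They can also be detected in time $O(n^3)$ and space $O(\log n)$.

\paragraph{General programs.}
Strong tradeoffs are known for problems with many outputs, such as sorting~\cite{BC82} and Boolean matrix multiplication~\cite{Abr90}. Their proofs measure progress by the outputs produced, and so do not apply to decision problems. Following~\cite{BJS01}, Ajtai~\cite{Ajt02,Ajt05} obtained the first superlinear bounds for decision problems, namely for element distinctness and for a Boolean quadratic form. Beame, Saks, Sun and Vee~\cite{BSSV03} improved them to $\Omega\big(N\sqrt{\log(N/S)/\log\log(N/S)}\big)$ on $N$ variables and extended them to randomized programs. We know of no reduction of linear size from these functions to triangle detection.

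\paragraph{Restricted programs.}
A program is \emph{syntactic read-$k$} if no path in it queries a variable more than $k$ times~\cite{BRS93}. Jukna and Schnitger~\cite{JS02} proved exponential size bounds for triangle-freeness in the nondeterministic read-once model and for $K_4$-freeness in the nondeterministic syntactic read-$k$ model. A comment to their ECCC report treats triangles in the read-$k$ model as well. For $2$-CNFs, Razgon~\cite{Raz15} raised the problem of proving superpolynomial bounds beyond read-once programs, and obtained such bounds for monotone $3$-CNFs under additional restrictions on the program.

\subsection{Main Result}
Our bounds also cover the following randomized programs, which include the zero-error ones.

\begin{definition}
A \emph{one-sided program} for a Boolean function $g$, with time $T$ and space $S$, is a distribution over branching programs of space at most $S$. On each input it makes at most $T$ queries in expectation. It always outputs $1$ when $g=1$, and it outputs $0$ with probability at least $1/2$ when $g=0$.
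\end{definition}

\begin{theorem}\label{thm:main}
For every non-bipartite graph $H$ there is a constant $C$ such that the following holds for all integers $k\ge1$ and $n\ge2$. Suppose a deterministic or one-sided program decides whether an $n$-vertex graph, given by its adjacency matrix, contains $H$ as a subgraph. If the program has time at most $kn^2$ and space $S\ge\log n$, then
\[
S\ \ge\ n\big/2^{2^{2^{Ck}}}.
\]
\end{theorem}

In other words, time $O(n^2)$ forces space $\Omega(n)$, and space $S=o(n)$ forces time $\Omega(n^2\log\log\log(n/S))$. To our knowledge, this is the first lower bound for detecting a fixed subgraph on general branching programs that is superlinear in the input length. It grows more slowly than the bound of~\cite{BSSV03}; what is new is the problem to which it applies.

The source of the hardness is a very simple function.

\begin{theorem}\label{thm:cnf}
For every $k$ there are $d$ and $\delta>0$ such that, for infinitely many $N$, some graph on $N$ vertices of maximum degree at most $d$ has the following property. Every branching program that decides in time $kN$ whether a given set of its vertices is independent has space at least $\delta N$.
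\end{theorem}

After the input bits are negated, this function is a monotone $2$-CNF. Thus Theorem~\ref{thm:cnf} resolves the deterministic case of the problem from~\cite{Raz15} for every constant number of repetitions, and it needs only a bound on the total time.

\subsection{Techniques}\label{sec:techniques}
The method of~\cite{BJS01,Ajt05,BSSV03} cuts a computation into short segments, assigns a few of them at random to each of two players, and considers the variables read by one player only. We use this framework, together with its idea of singling out one value for the number of times a variable is read. Those works apply it to a dense subset of a product space, in which they find a large rectangle. The independent sets in Theorem~\ref{thm:cnf} are exponentially rare, so we need a different way to reach a contradiction.

\paragraph{A hidden labeling.}
Fix a $t$-regular expander with $t\gg k$, and label its edges by random bits. Every vertex owns $2^t$ input bits, one for each labeling of its edges, and it may switch on the bit that matches the hidden labeling. The task is to detect two bits that are on and disagree about an edge. An edge whose endpoints are both off has an invisible label. Either endpoint may then be switched on with either label, and the input is still typical. Switching on both with opposite labels creates a conflict. This parallels the lower bound for set disjointness in~\cite{BJKS04}.

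\paragraph{Segments rarely compare neighbors.}
Finding the matching bit of a vertex costs about $2^t$ queries. A segment therefore finds few vertices, and these span only about as many edges as there are vertices. Summing over the segments, only an $O(k/t)$ fraction of the edges ever have both endpoints examined in a single segment.

\paragraph{Splicing.}
An entropy argument shows that a player can usually switch on one of its vertices without altering the memory states between segments, by also changing other bits that only it reads. The difficulty is that these changes redirect the player's later queries. We show that with positive probability, neither player's new computation touches the bits changed by the other. The two changes can then be made together, and the program misses a conflict.

\paragraph{From conflicts to triangles.}
A graph on $n$ vertices can encode $\Omega(n)$ instances of the conflict problem, each on $\Omega(n)$ bits. A program with time $O(n^2)$ spends only $O(n)$ queries on a typical instance.

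\subsection{Open Problems}
\begin{enumerate}
\item \textbf{Two-sided error:} our argument finds a mistake on a small fraction of the edges, so it does not handle programs with constant two-sided error.
\item \textbf{Better tradeoffs:} does time $O(n^2)$ require space $n^{2-o(1)}$? Does logarithmic space require time $\Omega(n^2\log n)$?
\item \textbf{Bipartite patterns:} does Theorem~\ref{thm:main} hold for the $4$-cycle?
\end{enumerate}

\section{Preliminaries}
\paragraph{General notations.}
Logarithms are to base $2$, and $[r]=\{1,\dots,r\}$. Multigraphs have no loops. For a vertex $a$ of a multigraph $(V,E)$, we write $E(a)$ for the set of edges at $a$. An \emph{arc} is a triple $(a,e,b)$ in which $e$ is an edge with endpoints $a$ and $b$. For $s\in\{0,1\}^E$, the labeling $s\oplus e$ is $s$ with the label of $e$ flipped.

\paragraph{Entropy.}
We write $\Ent$ for Shannon entropy and $h_2$ for the binary entropy function. We use $h_2(1/4)\le5/6$, and $h_2(\theta)\le2\theta\log(1/\theta)$ for $\theta\le1/2$. We also use Gibbs' inequality: for positive weights $\omega$ on the values of a random variable $Y$,
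\begin{equation}\label{eq:gibbs}
\Ent(Y)\le\bE\log\frac1{\omega(Y)}+\log\sum_y\omega(y).
\end{equation}

\paragraph{Expanders.}
The following standard fact is proved in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
For every $t\ge100$ and every even $m\ge t^4$, there is a $t$-regular multigraph $G=(V,E)$ on $m$ vertices such that:
\begin{enumerate}[label=(G\arabic*)]
\item every set $U\subseteq V$ with $|U|\le m/(100t^2)$ spans at most $2|U|$ edges;
\item for all $g_1,g_2:V\to[0,1]$ and a uniformly random arc $(a,e,b)$,
\[
\big|\bE[g_1(a)g_2(b)]-\bE[g_1(a)]\,\bE[g_2(b)]\big|\le7/\sqrt t .
\]
\end{enumerate}
\end{lemma}

\section{The Conflict Problem}
In this section we define the problem behind both theorems and state our lower bound for it. We then derive Theorems~\ref{thm:main} and~\ref{thm:cnf}.

\subsection{The Function and the Hard Distribution}
\begin{definition}
Let $G$ be as in Lemma~\ref{lem:graph}. A \emph{position} is a pair $(a,y)$ with $a\in V$ and $y\in\{0,1\}^{E(a)}$. The set of positions is denoted by $\Lambda$, and its size is $N=2^tm$. Positions $(a,y)$ and $(b,y')$ \emph{conflict} if there is an arc $(a,e,b)$ with $y_e\ne y'_e$. For $x\in\{0,1\}^\Lambda$, we set $f_G(x)=1$ if $x$ equals $1$ at two conflicting positions, and $f_G(x)=0$ otherwise.
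\end{definition}

\begin{definition}
For $s\in\{0,1\}^E$ and $a\in V$, let $p_a(s)=(a,s|_{E(a)})$. For $z\in\{0,1\}^V$, let $x(s,z)$ be the indicator vector of $\{p_a(s):z_a=1\}$. We denote by $\mu$ the distribution of $x(s,z)$ for independent uniform $s$ and $z$.
\end{definition}

\begin{observation}\label{obs:hidden}
We always have $f_G(x(s,z))=0$. The input $x=x(s,z)$ determines $z$ and the labels of all edges that have an endpoint $a$ with $z_a=1$. Conditioned on $x$, the other labels are independent and uniform.
\end{observation}

\begin{theorem}\label{thm:conflict}
Let $k\ge1$ be an integer, $K=400k$ and $t=2^{30^K}$. Let $m\ge t^4$ be even and let $G$ be as in Lemma~\ref{lem:graph}. Suppose a branching program $\calB$ over $\{0,1\}^\Lambda$ satisfies the following:
\begin{enumerate}[label=(\arabic*)]
\item on every input, it makes at most $kN$ queries and queries every position;
\item it outputs $1$ whenever $f_G(x)=1$;
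\item it outputs $0$ with probability at least $1/4$ when $x\sim\mu$.
\end{enumerate}
Then $\calB$ has space greater than $m/t^4$.
\end{theorem}

The proof occupies Sections~\ref{sec:framework}--\ref{sec:arc}.

\begin{proof}[Proof of Theorem~\ref{thm:cnf} assuming Theorem~\ref{thm:conflict}]
Use the parameters of Theorem~\ref{thm:conflict} for $k+1$, and take the graph on $\Lambda$ that joins conflicting positions. Its degrees are at most $t2^{t}$, and its independent sets are the zeros of $f_G$. Given a program with time $kN$, negate its output if necessary and precede it by $N$ nodes that query all positions. The result has more than $2^{m/t^4}$ nodes, so the original program has space at least $N/(2^{t+1}t^4)$ for large $m$.
\end{proof}

\subsection{From Conflicts to Subgraph Detection}
\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:conflict}]
Let $\nu$ be the number of vertices of $H$, let $k'=16\nu^4k+1$, and let $t$ be the value that Theorem~\ref{thm:conflict} assigns to $k'$. Since $t=2^{2^{O(k)}}$, it suffices to prove
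\begin{equation}\label{eq:goal}
S\ge n/(6\nu^22^tt^4).
\end{equation}
This is trivial if $n<\nu^22^tt^4$. Otherwise let $m$ be the largest even integer for which $N=2^tm$ is at most $n/\nu^2$. Then $m\ge t^4$ and $N\ge n/(2\nu^2)$.

\paragraph{Step 1: the reduction map.}
Let $H_0$ be the core of $H$ (see~\cite{HN04}). It is a subgraph of $H$ that admits a homomorphism from $H$, and each of its endomorphisms is an automorphism. As $H$ is not bipartite, $H_0$ contains a cycle $c_0,c_1,\dots,c_{g-1}$ and has no isolated vertex.

Given $x^{(1)},\dots,x^{(N)}\in\{0,1\}^\Lambda$, we build a graph $X_0$ with a part $V_c$ for each vertex $c$ of $H_0$. The part $V_{c_0}$ is $[N]$, the parts $V_{c_1},\dots,V_{c_{g-1}}$ are copies of $\Lambda$, and all other parts are single vertices. The edges are as follows:
\begin{itemize}
\item $i\in V_{c_0}$ is joined to the copies of $p$ in $V_{c_1}$ and in $V_{c_{g-1}}$ if $x^{(i)}_p=1$;
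\item $p\in V_{c_1}$ is joined to $p'\in V_{c_2}$ if $p$ and $p'$ conflict;
\item for $2\le j\le g-2$, the copies of each position in $V_{c_j}$ and $V_{c_{j+1}}$ are joined;
\item for every other edge $cc'$ of $H_0$, all of $V_c$ is joined to all of $V_{c'}$.
\end{itemize}
Call a copy of $H_0$ in $X_0$ \emph{aligned} if it places each $c$ in $V_c$. An aligned copy exists exactly when $f_G(x^{(i)})=1$ for some $i$. Obtain $X$ from $X_0$ by replacing each vertex with $\nu$ twins and adding isolated vertices until there are $n$ in total. Every entry of the adjacency matrix of $X$ is a constant or one of the bits $x^{(i)}_p$.

An aligned copy of $H_0$ gives a copy of $H$ in $X$, since $H$ maps homomorphically to $H_0$. Conversely, a copy of $H$ in $X$ gives a homomorphism $H_0\to X_0$. Composing it with the projection $X_0\to H_0$ gives an automorphism of $H_0$, and undoing this automorphism yields an aligned copy. (This use of cores is standard; see for instance~\cite{DV22}.) Hence $X$ contains $H$ if and only if some $f_G(x^{(i)})$ equals $1$.

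\paragraph{Step 2: isolating one instance.}
Draw $x^{(1)},\dots,x^{(N)}$ independently from $\mu$, so that $X$ is $H$-free, and run the given program on $X$. For a uniform $i\in[N]$, the expected number of queries to bits of $x^{(i)}$ is at most $kn^2/N\le4\nu^4kN$. By Markov's inequality, with probability at least $1/2-1/4$ the program outputs $0$ after at most $(k'-1)N$ such queries. Fix $i$, the program's randomness and the other instances so that this probability, now over $x^{(i)}$ alone, is still at least $1/4$.

Bypass the queries whose answers are now fixed. Add a counter that halts with output $1$ just before the number of queries would exceed $(k'-1)N$, and precede the program by a scan of all positions. The result satisfies the hypotheses of Theorem~\ref{thm:conflict} for $k'$. It has at most $3k'N\cdot2^S\le n^22^S$ nodes. Therefore $3S\ge S+2\log n>m/t^4$, which gives~\eqref{eq:goal}.
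\end{proof}

\section{Lower Bound for the Conflict Problem}\label{sec:framework}
This section sets up the proof of Theorem~\ref{thm:conflict}, states four lemmas, and derives the theorem from them. From now on we fix $\calB$ as in the theorem, write $\out(x)$ for its output, and assume for contradiction that its space $S$ is at most $m/t^4$.

\subsection{Segments and Patterns}
Set $r=t^3$, $L=\lceil kN/r\rceil$ and $\lambda=L/2^t$. Our parameters satisfy
\begin{equation}\label{eq:params}
\frac{km}{r}\le\lambda\le\frac{2km}{r},\qquad\lambda\ge\max\{S,t\},\qquad111\lambda\le\frac{m}{100t^2},\qquad rS\le\frac mt .
\end{equation}

\begin{definition}
For $j\in[r]$, \emph{segment} $j$ of a computation consists of its queries numbered $(j-1)L+1,\dots,jL$, and it may be empty. The \emph{trace} of $x$ is the list of nodes reached at the ends of the $r$ segments. We write $R_j(x)$ for the set of positions queried in segment $j$. The \emph{pattern} of a position $p$ is
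\[
\pat_x(p)=\{j\in[r]:p\in R_j(x)\}.
\]
\end{definition}

There are at most $2^{rS}$ traces, the trace determines the output, and all patterns are nonempty. We will often use the following locality property: if segment $j$ starts at the same node on two inputs $x$ and $x'$ that agree on $R_j(x)$, then it runs identically on both.

\begin{definition}
An arc $(a,e,b)$ is \emph{exposed} for $(s,z)$ if, on the input $x(s,z)$, some segment queries $p_a(s)$ together with at least one of $p_b(s)$ and $p_b(s\oplus e)$.
\end{definition}

\begin{lemma}[Segment lemma]\label{lem:segment}
Let $s$ and $z$ be uniform, and let $x=x(s,z)$.
\begin{enumerate}[label=(\arabic*)]
\item For a uniform vertex $a$, we have $\bP[|\pat_x(p_a(s))|>K]\le1/8$.
\item A uniform arc is exposed with probability at most $1/\sqrt t$.
\item Let $a,a'$ be independent uniform vertices, and let $s'$ be an independent sample from the law of $s$ given $x$. Then $\pat_x(p_a(s))$ and $\pat_x(p_{a'}(s'))$ intersect with probability at most $1/t$.
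\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:segment}.

\subsection{Choosing a Scale}
For uniform $s$, $z$, $a$ and $x=x(s,z)$, define
\[
w_j=\bP\big[\out(x)=0\text{ and }|\pat_x(p_a(s))|=j\big].
\]
By Lemma~\ref{lem:segment}(1), we have $w_1+\dots+w_K\ge1/8$. The thresholds $\eps_j=2^{-K\cdot20^{K-j}}$, for $j\in[K]$, sum to less than $1/8$. Hence there is a least $\ell\in[K]$ with $w_\ell\ge\eps_\ell$. We set
\[
\eps=\eps_\ell,\qquad q=\eps^{10}.
\]
For $j<\ell$ we have $w_j<\eps^{20^{\ell-j}}\le q^{2(\ell-j)}$. Consequently,
\begin{equation}\label{eq:scale}
\sum_{j<\ell}w_jq^j\le2q^{\ell+1},\qquad\sum_{j}w_jq^j\le2q^{\ell}.
\end{equation}
We also record that
\begin{equation}\label{eq:small}
\eps\le2^{-K}\le2^{-400},\qquad 2^\ell\le1/\eps,\qquad1/\sqrt t\le\eps^3q^{2\ell}.
\end{equation}
The last inequality holds because $\eps^3q^{2\ell}\ge\eps_1^{23K}$ and $23K^2\cdot20^{K-1}\le30^K/2$.

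\subsection{Private Sets and Classes}
Choose disjoint sets $P_1,P_2\subseteq[r]$ by placing each segment, independently, in $P_1$ with probability $q$ and in $P_2$ with probability $q$. The next two definitions depend on $P=(P_1,P_2)$.

\begin{definition}
Let $x=x(s,z)$ and $i\in\{1,2\}$. If $\out(x)=0$, the $i$-th \emph{private set} is
\[
W_i(s,z)=\{a\in V:\pat_x(p_a(s))\subseteq P_i\}.
\]
If $\out(x)=1$, both private sets are empty.
\end{definition}

\begin{definition}
The \emph{$i$-class} of $(s,z)$ is the set of all $z'\in\{0,1\}^V$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $x(s,z')$ and $x(s,z)$ have the same trace;
\item $W_1(s,z')=W_1(s,z)$ and $W_2(s,z')=W_2(s,z)$;
\item $z'$ agrees with $z$ outside $W_i(s,z)$.
\end{enumerate}
A vertex $a\in W_i(s,z)$ is \emph{$i$-stiff} for $(s,z)$ if the fraction of $z'$ in this class with $z'_a=1$ lies outside $[1/4,3/4]$.
\end{definition}

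For fixed $s$ and $P$, the $i$-classes partition $\{0,1\}^V$. In words, a private vertex that is not stiff can be switched on or off in many ways, without changing the trace or either private set.

\begin{lemma}[Flipping lemma]\label{lem:flip}
Let $s,z,a$ be uniform, let $P$ be as above, and let $x=x(s,z)$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\bP[a\text{ is $1$-stiff for }(s,z)]\le\eps^7q^\ell$;
\item $\bP[\out(x)=0,\ z_a=0,\ |\pat_x(p_a(s))|=\ell]\ge\eps/5$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:flip}.

\subsection{The Splicing Experiment}
Sample $s$, $z$, $P$ and a uniform arc $(a,e,b)$ independently, and write
\[
x=x(s,z),\qquad u=p_a(s),\qquad v=p_b(s\oplus e).
\]
The positions $u$ and $v$ conflict. Let $\calE$ be the event that all of the following hold:
\begin{itemize}
\item $\out(x)=0$ and $z_a=z_b=0$, so that $x=x(s\oplus e,z)$ as well;
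\item $\pat_x(u)$ is an $\ell$-element subset of $P_1$, and $\pat_x(v)$ is an $\ell$-element subset of $P_2$;
\item $a$ is not $1$-stiff for $(s,z)$, and $b$ is not $2$-stiff for $(s\oplus e,z)$.
\end{itemize}
When $\calE$ occurs, choose $z'$ uniformly among the members of the $1$-class of $(s,z)$ with $z'_a=1$. Likewise, choose $z''$ uniformly among the members of the $2$-class of $(s\oplus e,z)$ with $z''_b=1$. Put
\[
x'=x(s,z'),\qquad x''=x(s\oplus e,z'').
\]
We define two failure events, both contained in $\calE$:
\begin{align*}
\calF_1:&\quad b\in W_1(s,z)\quad\text{or}\quad\pat_{x'}(v)\cap P_1\ne\emptyset,\\
\calF_2:&\quad a\in W_2(s\oplus e,z)\quad\text{or}\quad\pat_{x''}(u)\cap P_2\ne\emptyset.
\end{align*}

\begin{observation}\label{obs:symmetry}
The map $(s,z,P_1,P_2,a,e,b)\mapsto(s\oplus e,z,P_2,P_1,b,e,a)$ preserves probabilities. When $z_a=z_b=0$, it fixes $x$ and exchanges the roles of the indices $1$ and $2$. In particular, $\bP[\calF_1]=\bP[\calF_2]$.
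\end{observation}

\begin{lemma}[Good arc lemma]\label{lem:arc}
We have $\bP[\calE]\ge\eps^2q^{2\ell}/30$.
\end{lemma}

\begin{lemma}[Interference lemma]\label{lem:interference}
We have $\bP[\calF_1]\le6\eps^3q^{2\ell}$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:arc}.

\begin{proof}[Proof of Theorem~\ref{thm:conflict} assuming Lemmas~\ref{lem:arc} and~\ref{lem:interference}]
Since $12\eps<1/30$, there is an outcome in which $\calE$ occurs but neither $\calF_1$ nor $\calF_2$ does. Fix one. Let $\Delta_1$ be the set of positions where $x'$ differs from $x$, and let $\Delta_2$ be the set where $x''$ differs from $x$. Every $p\in\Delta_i$ has $\pat_x(p)\subseteq P_i$. As patterns are nonempty, $\Delta_1$ and $\Delta_2$ are disjoint. Moreover, $u\in\Delta_1$ and $v\in\Delta_2$.

We claim that on the input $x'$, no segment in $P_1$ queries a position of $\Delta_2$. Such a position has the form $p_c(s\oplus e)$ with $c\in W_2(s\oplus e,z)$, and $c\ne a$ because $\calF_2$ does not occur. If $c=b$, the position is $v$, and the claim holds because $\calF_1$ does not occur. For any other $c$ we have $p_c(s\oplus e)=p_c(s)$. Then $c\in W_2(s,z)=W_2(s,z')$, so $\pat_{x'}(p_c(s))\subseteq P_2$. This proves the claim. Symmetrically, on the input $x''$, no segment in $P_2$ queries a position of $\Delta_1$.

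Let $y$ be obtained from $x$ by flipping all positions in $\Delta_1\cup\Delta_2$. Then $y$ agrees with $x'$ on $R_j(x')$ for $j\in P_1$, with $x''$ on $R_j(x'')$ for $j\in P_2$, and with $x$ on $R_j(x)$ for every other $j$. The inputs $x$, $x'$ and $x''$ have a common trace, so by locality and induction on $j$, the input $y$ has this trace too. Thus $\out(y)=0$. However, $y_u=y_v=1$ and hence $f_G(y)=1$, a contradiction.
\end{proof}

\section{What a Single Segment Can See}\label{sec:segment}
The goal of this section is to prove Lemma~\ref{lem:segment}. Fix $z$ and a node of $\calB$, and run the program from this node for at most $L$ steps on the input $x(s,z)$. Define
\begin{align*}
A&=\{a\in V:\ p_a(s)\text{ is queried}\},\\
A'&=\{b\notin A:\ p_b(s\oplus e)\text{ is queried for some arc }(a,e,b)\text{ with }a\in A\}.
\end{align*}

\begin{lemma}\label{lem:run}
With probability at least $1-2\cdot2^{-22\lambda}$ over $s$, we have $|A|<22\lambda$ and $|A'|<88\lambda$.
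\end{lemma}

\begin{proof}
Call a step a \emph{discovery} if it queries a position of the form $p_a(s)$ for the first time. The run can be reconstructed from the times of its discoveries, without knowing $s$. Indeed, a discovery at vertex $a$ is answered by $z_a$, a repeated query is answered as before, and every other query is answered by $0$. We will also use that by (G1), a set $U$ of at most $111\lambda$ vertices touches at least $(t-2)|U|$ edges.

Let $h=\lceil22\lambda\rceil$. The times of the first $h$ discoveries determine $h$ distinct vertices, together with the values of $s$ on all edges touching them. A union bound over these times gives
\[
\bP[|A|\ge h]\le\binom Lh2^{-(t-2)h}\le\Big(\frac{4\mathrm{e}\lambda}{h}\Big)^h\le2^{-22\lambda}.
\]

Next let $h'=\lceil88\lambda\rceil$, and suppose that $|A|=h_0<h$ and $|A'|\ge h'$. Pick $h'$ vertices of $A'$, and for each of them pick a witnessing step and a witnessing edge. The $h_0$ discovery times determine the whole run. The $h'$ witnessing times then determine the set $U$ consisting of $A$ and the chosen vertices, which has size $h_0+h'\le111\lambda$.

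The witnessing edges form a subset of the at most $2|U|$ edges spanned by $U$, and each of them has exactly one endpoint outside $A$. Once this subset is specified, $s$ is determined on all edges touching $U$. The probability of the present case is therefore at most
\[
\sum_{h_0<h}\binom L{h_0}\binom L{h'}2^{-(t-4)(h_0+h')}
\le\sum_{h_0\ge0}\frac{(16\lambda)^{h_0}}{h_0!}\Big(\frac{16\mathrm{e}\lambda}{h'}\Big)^{h'}
\le\mathrm{e}^{16\lambda}2^{-88\lambda}\le2^{-22\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Apply Lemma~\ref{lem:run} to each of the $2^S\le2^\lambda$ nodes. Except with probability $2^{-20\lambda}$, the sets $A_j$ and $A_j'$ associated with the actual segments satisfy $|A_j|<22\lambda$ and $|A'_j|<88\lambda$ for all $j\in[r]$. Call such pairs $(s,z)$ \emph{typical}.

For a typical pair, the average of $|\pat_x(p_a(s))|$ over $a$ is at most $22\lambda r/m\le44k$. By Markov's inequality, the probability in (1) is at most $44/400+2^{-20\lambda}\le1/8$.

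An arc exposed by segment $j$ has both endpoints in $A_j\cup A'_j$. For a typical pair, this set spans at most $220\lambda$ edges by (G1), and hence at most $440\lambda$ arcs. There are $tm$ arcs in all, so the probability in (2) is at most $880k/t+2^{-20\lambda}\le1/\sqrt t$.

For (3), suppose that $a$ and $a'$ are distinct and nonadjacent. Then $E(a)$ and $E(a')$ are disjoint, and by Observation~\ref{obs:hidden} we may replace $s'$ by $s$ without changing the joint distribution of $x$ and the two positions. After this replacement, the patterns intersect only if $a,a'\in A_j$ for some $j$. The probability in (3) is thus at most
\[
\frac{t+1}{m}+2^{-20\lambda}+r\Big(\frac{22\lambda}{m}\Big)^2\le\frac{t+1}{t^4}+2^{-20t}+\frac{1936k^2}{t^3}\le\frac1t.\qedhere
\]
\end{proof}

\section{Flipping a Bit Without Changing the Trace}\label{sec:flip}
This section proves Lemma~\ref{lem:flip}. The main point is that the runs of the segments outside $P_1$ nearly determine $W_2$, so that holding $W_2$ fixed costs little entropy.

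\begin{proof}[Proof of Lemma~\ref{lem:flip}]
Fix $s$ and $P$ for now, let $z$ be uniform, and abbreviate $W_i=W_i(s,z)$. Let $Y$ consist of the trace of $x$, the set $W_1$, and the restriction of $z$ to $V\setminus W_1$. The $1$-classes are the fibers of the map $z\mapsto(Y,W_2)$. By locality, $Y$ determines the runs of all segments outside $P_1$.

\paragraph{Step 1: the entropy of $Y$.}
Each value of $Y$ specifies a trace and a subcube of $\{0,1\}^V$ with free coordinates $W_1$. We claim that distinct values with the same trace have disjoint subcubes. For a trace with output $1$, the subcubes are single points and this is clear. For a trace with output $0$, suppose two subcubes share a point $z^*$. Start the segments outside $P_1$ at the nodes prescribed by the trace, and run them on $x(s,z^*)$. By locality, these runs coincide with the runs determined by each of the two values. Since $W_1$ is the set of vertices $a$ for which these runs do not query $p_a(s)$, the two values have the same $W_1$, and so they are equal.

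The weights $\omega(Y)=2^{|W_1|-m}$ therefore sum to at most $2^{rS}$, and~\eqref{eq:gibbs} gives
\begin{equation}\label{eq:entY}
\Ent(Y)\le m-\bE|W_1|+rS.
\end{equation}

\paragraph{Step 2: predicting $W_2$.}
If $\out(x)=0$, let $\widehat W$ be the set of vertices $a$ for which $\pat_x(p_a(s))\setminus P_1$ is an $\ell$-element subset of $P_2$. Otherwise let $\widehat W=\emptyset$. This set is a function of $Y$.

If $a$ lies in the symmetric difference of $W_2$ and $\widehat W$, then $\out(x)=0$, and the pattern of $p_a(s)$ is either a subset of $P_2$ with fewer than $\ell$ elements or a subset of $P_1\cup P_2$ with more than $\ell$ elements. Patterns do not depend on $P$. So by~\eqref{eq:scale}, when $s,z,P,a$ are all random, this happens with probability at most
\[
2q^{\ell+1}+(2q)^{\ell+1}\le\theta:=2(2q)^{\ell+1}.
\]
By~\eqref{eq:small}, we have $\theta\le4\eps^9q^\ell$ and $\log(1/\theta)\le20\log^2(1/\eps)$. Subadditivity of entropy and concavity of $h_2$ now yield
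\begin{equation}\label{eq:entW}
\bE_{s,P}\big[\Ent(W_2\mid Y)\big]\le m\,h_2(\theta)\le160\,\eps^9\log^2(1/\eps)\,q^\ell m\le\eps^8q^\ell m .
\end{equation}

\paragraph{Step 3: counting stiff vertices.}
Let $M$ be the size of the $1$-class of $(s,z)$, and let $D$ be the number of $1$-stiff vertices. Applying subadditivity to a uniform member of the class gives $\log M\le|W_1|-D/6$. On the other hand, by~\eqref{eq:entY},
\[
\bE_z\log M=m-\Ent(Y)-\Ent(W_2\mid Y)\ge\bE_z|W_1|-rS-\Ent(W_2\mid Y).
\]
We average over $s$ and $P$, and use~\eqref{eq:entW} together with $rS/m\le1/t\le\eps^8q^\ell$. This gives $\bE D\le12\eps^8q^\ell m\le\eps^7q^\ell m$, which proves (1).

\paragraph{Step 4: vertices that are off.}
We have $\bP[a\in W_1]\ge w_\ell q^\ell\ge\eps q^\ell$. Conditioned on its class, $z$ is uniform in that class, so a private vertex that is not stiff has $z_a=0$ with conditional probability at least $1/4$. Hence
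\[
\bP[a\in W_1,\ z_a=0]\ge(\eps-\eps^7)q^\ell/4 .
\]
By~\eqref{eq:scale}, patterns of size other than $\ell$ contribute at most $3q^{\ell+1}$ to the left side. Patterns of size $\ell$ contribute exactly $q^\ell$ times the probability in (2). That probability is therefore at least $(\eps-\eps^7)/4-3q\ge\eps/5$.
\end{proof}

\section{Finding a Good Arc}\label{sec:arc}
It remains to prove Lemmas~\ref{lem:arc} and~\ref{lem:interference}. We begin by showing that the two ends of a random arc behave almost independently.

\subsection{Mixing Along a Random Arc}
\begin{lemma}\label{lem:mix}
Fix $x$ in the support of $\mu$, let $z$ be the vector it determines, and let $s$ be distributed conditionally on $x$. For a set $\Lambda_0\subseteq\Lambda$, define $\varphi(c,s)=\one\{z_c=0,\ p_c(s)\in\Lambda_0\}$. Let $\Phi(c,s)\in[0,1]$ be any function that vanishes when $z_c=1$. Then for an independent uniform arc $(a,e,b)$,
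\[
\Big|\bE\big[\Phi(a,s)\,\varphi(b,s\oplus e)\big]-\bE[\Phi(a,s)]\cdot\bE[\varphi(b,s)]\Big|\le12/\sqrt t .
\]
\end{lemma}

\begin{proof}
Let $g(c)=\bE_s\varphi(c,s)$. For a vertex $a$ with $z_a=0$, define
\[
Z_a(s)=\frac1t\sum_{\text{arcs }(a,e,b)}\big(\varphi(b,s\oplus e)-g(b)\big).
\]
Every term has mean zero. Indeed, if $z_b=1$ the term vanishes, and if $z_b=0$ then $s\oplus e$ has the same conditional law as $s$.

The term of the arc $(a,e,b)$ depends only on $s|_{E(b)}$. Two terms are thus independent unless the far endpoints of their arcs are equal or adjacent. By (G1), at most four edges join any two vertices, and the neighbors of $a$ span at most $2t$ edges. So there are at most $4t+16\cdot4t=68t$ dependent ordered pairs of terms, each with covariance at most $1/4$. It follows that $\bE Z_a^2\le17/t$ and $\bE|Z_a|\le5/\sqrt t$.

Replacing $\varphi(b,s\oplus e)$ by $g(b)$ therefore changes the first expectation by at most $5/\sqrt t$. We conclude by applying (G2) to the functions $a\mapsto\bE_s\Phi(a,s)$ and $g$.
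\end{proof}

\subsection{Proof of the Good Arc Lemma}
\begin{proof}[Proof of Lemma~\ref{lem:arc}]
Given $x$ and $P$, define for $i\in\{1,2\}$
\begin{align*}
\varphi_i(c,s)&=\one\{\out(x)=0,\ z_c=0,\ \pat_x(p_c(s))\text{ is an $\ell$-element subset of }P_i\},\\
\psi_i(c,s)&=\one\{z_c=0,\ c\text{ is $i$-stiff for }(s,z)\}.
\end{align*}
Then
\[
\one_{\calE}\ge\varphi_1(a,s)\varphi_2(b,s\oplus e)-\psi_1(a,s)\varphi_2(b,s\oplus e)-\varphi_1(a,s)\psi_2(b,s\oplus e).
\]
The last two terms have the same expectation, by Observation~\ref{obs:symmetry}. Let $\kappa_i$ and $\beta$ be the averages of $\varphi_i(c,s)$ and $\psi_1(c,s)$ over a uniform vertex $c$ and over $s$ conditioned on $x$. They are functions of $x$ and $P$. Applying Lemma~\ref{lem:mix} for each $x$ and $P$, we get
\begin{equation}\label{eq:E}
\bP[\calE]\ge\bE[\kappa_1\kappa_2]-2\,\bE[\beta\kappa_2]-36/\sqrt t .
\end{equation}

Let $\alpha=\alpha(x)$ be the conditional probability, given $x$, of the event in Lemma~\ref{lem:flip}(2). Then $\bE_P\kappa_i=\alpha q^\ell$. For fixed $x$, the events that two disjoint patterns are contained in $P_i$ are independent. Hence the variance of $\kappa_i$ over $P$ is at most the conditional probability of the event in Lemma~\ref{lem:segment}(3). Averaging over $x$ gives
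\[
\bE\big|\kappa_i-\alpha q^\ell\big|\le1/\sqrt t .
\]
All these quantities lie in $[0,1]$, so by Lemma~\ref{lem:flip},
\[
\bE[\kappa_1\kappa_2]\ge q^{2\ell}\,\bE[\alpha^2]-\frac2{\sqrt t}\ge\frac{\eps^2q^{2\ell}}{25}-\frac2{\sqrt t},
\qquad
\bE[\beta\kappa_2]\le q^\ell\,\bE[\beta]+\frac1{\sqrt t}\le\eps^7q^{2\ell}+\frac1{\sqrt t}.
\]
Substituting into~\eqref{eq:E} and using~\eqref{eq:small}, we obtain
\[
\bP[\calE]\ge\big(\eps^2/25-2\eps^7-40\eps^3\big)q^{2\ell}\ge\eps^2q^{2\ell}/30.\qedhere
\]
\end{proof}

\subsection{Proof of the Interference Lemma}
\begin{proof}[Proof of Lemma~\ref{lem:interference}]
We bound the two alternatives in $\calF_1$ separately.

\paragraph{Case 1: $b\in W_1(s,z)$.}
Fix $s$, $z$ and the arc, and suppose the arc is not exposed. Then $\pat_x(u)$ is disjoint from the nonempty set $\pat_x(p_b(s))$. For this case to occur, their union must lie in $P_1$ and have at least $\ell+1$ elements, while the $\ell$ elements of $\pat_x(v)$ must lie in $P_2$. The probability of this over $P$ is at most $q^{2\ell+1}$. By Lemma~\ref{lem:segment}(2), the case has probability at most $1/\sqrt t+q^{2\ell+1}$.

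\paragraph{Case 2: $\pat_{x'}(v)\cap P_1\ne\emptyset$.}
The segments outside $P_1$ run identically on $x$ and $x'$, so $\pat_{x'}(v)\setminus P_1=\pat_x(v)$. Also $a\in W_1(s,z')$. Hence this case implies
\begin{equation}\label{eq:event}
\out(x')=0,\qquad\pat_{x'}(u)\subseteq P_1,\qquad\pat_{x'}(v)\subseteq P_1\cup P_2,\qquad|\pat_{x'}(v)|\ge\ell+1 .
\end{equation}
Condition~\eqref{eq:event} depends only on $s$, $P$, the arc and $z'$.

We next compare $z'$ with a uniform vector. Fix $s$, $P$, the arc and a vector $z^*$ whose $1$-class has size $M$. The outcome $z'=z^*$ can arise only from the $M$ vectors $z$ in this class. For each of them that satisfies $\calE$, the vector $z'$ is drawn from at least $M/4$ candidates, since $a$ is not stiff. Thus
\[
\bP[\calE\text{ and }z'=z^*]\le M\cdot2^{-m}\cdot\frac4M=4\cdot2^{-m}.
\]
The probability of Case 2 is therefore at most four times the probability of~\eqref{eq:event} when $z'$ is uniform and independent of $s$, $P$ and the arc.

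For such a $z'$, the arc is exposed for $(s,z')$ with probability at most $1/\sqrt t$. If it is not exposed, then $\pat_{x'}(u)$ and $\pat_{x'}(v)$ are disjoint, and~\eqref{eq:event} has probability at most
\[
\one\{\out(x')=0\}\cdot q^{|\pat_{x'}(u)|}\cdot(2q)^{\ell+1}
\]
over $P$. By~\eqref{eq:scale}, this expression has expectation at most $2q^\ell(2q)^{\ell+1}$.

\medskip
Adding the two cases and using~\eqref{eq:small}, we conclude that
\[
\bP[\calF_1]\le\frac5{\sqrt t}+q^{2\ell+1}+8q^\ell(2q)^{\ell+1}\le\big(5\eps^3+17\eps^9\big)q^{2\ell}\le6\eps^3q^{2\ell}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BSSV03}
\bibitem[Abr90]{Abr90} K. Abrahamson. A time-space tradeoff for Boolean matrix multiplication. In \emph{FOCS}, 1990.
\bibitem[Ajt02]{Ajt02} M. Ajtai. Determinism versus nondeterminism for linear time RAMs with memory restrictions. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.
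\bibitem[Ajt05]{Ajt05} M. Ajtai. A non-linear time lower bound for Boolean branching programs. \emph{Theory of Computing}, 1, 2005.
\bibitem[BC82]{BC82} A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.
\bibitem[BJKS04]{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.
\bibitem[BJS01]{BJS01} P. Beame, T. S. Jayram, and M. Saks. Time-space tradeoffs for branching programs. \emph{J. Comput. Syst. Sci.}, 63(4), 2001.
\bibitem[BRS93]{BRS93} A. Borodin, A. Razborov, and R. Smolensky. On lower bounds for read-$k$-times branching programs. \emph{Computational Complexity}, 3, 1993.
\bibitem[BSSV03]{BSSV03} P. Beame, M. Saks, X. Sun, and E. Vee. Time-space trade-off lower bounds for randomized computation of decision problems. \emph{J. ACM}, 50(2), 2003.
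\bibitem[DV22]{DV22} M. Dalirrooyfard and V. Vassilevska Williams. Induced cycles and paths are harder than you think. In \emph{FOCS}, 2022.
\bibitem[HN04]{HN04} P. Hell and J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.
\bibitem[JS02]{JS02} S. Jukna and G. Schnitger. Triangle-freeness is hard to detect. \emph{Combin. Probab. Comput.}, 11(6), 2002. See also ECCC TR01-049 and Comment 1 to that report.
\bibitem[Raz15]{Raz15} I. Razgon. Two types of branching programs with bounded repetition that cannot efficiently compute monotone 3-CNFs. arXiv:1510.05486, 2015.
\bibitem[Wor99]{Wor99} N. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics}, 1999.
\end{thebibliography}

\appendix
\section{Existence of the Expander}\label{app:graph}
\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Let $G$ be the union of $t$ independent uniform perfect matchings on $m$ vertices. We show that each property fails with probability less than $1/2$.

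\paragraph{Property (G1).}
Suppose a set $U$ of size $h\le m/(100t^2)$ spans more than $2h$ edges. Then $2h$ of the $th$ half-edges at $U$ lie on distinct edges and are matched into $U$. If we expose their partners one at a time, each partner is uniform among at least $m/2$ vertices. Hence (G1) fails with probability at most
\[
\sum_{1\le h\le m/(100t^2)}\binom mh\binom{th}{2h}\Big(\frac{2h}m\Big)^{2h}
\le\sum_{1\le h\le m/(100t^2)}\Big(\frac{\mathrm{e}^3t^2h}{m}\Big)^h
\le\sum_{h\ge1}(0.21)^h<\frac12 .
\]

\paragraph{Property (G2).}
The expression inside the absolute value is bilinear in $g_1$ and $g_2$, so it suffices to treat indicator functions of sets $U_1,U_2\subseteq V$. Let $Z$ be the number of arcs from $U_1$ to $U_2$. Then
\[
\bE Z=t\cdot\frac{|U_1||U_2|-|U_1\cap U_2|}{m-1},
\]
so $\bE Z/(tm)$ differs from $|U_1||U_2|/m^2$ by at most $1/(m-1)\le1/\sqrt t$.

Expose the $tm/2$ edges one at a time. As in~\cite{Wor99}, the continuations after two different choices of the next edge can be coupled to differ by switching a pair of edges, and such a switch changes $Z$ by at most $4$. Azuma's inequality gives
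\[
\bP\big[|Z-\bE Z|\ge6m\sqrt t\big]\le2\exp(-9m/4).
\]
A union bound over the $4^m$ pairs of sets shows that (G2) fails with probability less than $1/2$.
\end{proof}

\end{document}
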